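\documentclass[11pt,reqno]{article}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}
\hypersetup{colorlinks=true,allcolors=blue}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\oo}{\omega}
\newcommand{\oH}{\overline{H}}
\newcommand{\oA}{\overline{A}}
\newcommand{\op}{\overline{p}}
\newcommand{\ox}{\overline{x}}
\newcommand{\ot}{\overline{t}}
\DeclareMathOperator*{\esssup}{ess\,sup}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{definition}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{\bf A short proof of stochastic homogenization for Hamilton-Jacobi equations on a junction}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study a first order Hamilton-Jacobi equation on the real line in which two stationary ergodic media are joined by a thin transition zone. Forcadel, Fayad and Ibrahim showed that its solution converges almost surely to the solution of a deterministic junction problem with a flux limiter. We give a short proof of this theorem. Above the level of the flux limiter, the hamiltonian takes each value at exactly two slopes. These slopes provide explicit $C^1$ test functions, which handle the junction and the other points in the same way. The only probabilistic tool is Birkhoff's theorem, so the assumption of a finite range of dependence can be dropped.
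\end{abstract}

\section{General Introduction}

This paper concerns the large scale behaviour of a Hamilton-Jacobi equation on the line, whose hamiltonian changes near the origin from one random medium to another. One may think of a road on which the driving conditions change at some place, possibly with a short slow section there. After rescaling, the transition zone shrinks to a point. It survives in the limit through a single constant, the flux limiter of Imbert and Monneau \cite{IM}.

For periodic media, limits of this type were obtained by Galise, Imbert and Monneau \cite{GIM}; see \cite{AT,ALB} for thin domains and for local defects. For stationary ergodic media without a junction, the theory goes back to \cite{Sou,RT}. The theorem for two random media with a junction is due to Forcadel, Fayad and Ibrahim \cite{FFI}. Since the full hamiltonian is not stationary, they homogenize its metric problem by a martingale concentration estimate adapted from \cite{ACS}. They then study discounted correctors and their slopes at infinity, and conclude with the stationary theory of \cite{AS} and the reduction of test functions of \cite{IM}. Concentration is also central in the later work \cite{CF} on a random follow-the-leader model.

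We prove the theorem of \cite{FFI} without any of these tools. At a level $\mu$ strictly above the flux limiter, the equation $H(p,y,\oo)=\mu$ has two roots $p^-(y)<0<p^+(y)$, which are continuous in $y$. A root at $y$ depends on the hamiltonian at $y$ only. The roots are therefore stationary on each side of the transition zone and bounded inside it, and Birkhoff's theorem gives their averages. Passing from $p^+$ to $p^-$ at the contact point proves the super-solution inequality. Staying above $p^+$, or below $p^-$, proves the sub-solution inequality, except for the part involving the flux limiter. That part is read directly from the equation, which implies $u_t\le -H(0,y,\oo)$. No corrector is ever needed at the critical level, where correctors may fail to exist \cite{LS}.

The ingredients are classical. Integrating the roots is the usual way to build correctors in one dimension; see \cite{LPV} for periodic media and \cite{DS,ATY} for stationary ergodic ones. The perturbed test function method is due to Evans \cite{Evans}. It is used with piecewise affine profiles in \cite{AT,GIM,ALB}, and \cite{ALB} also contains explicit one-dimensional computations for a defect in a periodic medium. What we add is the observation that three combinations of the roots of the non-stationary hamiltonian suffice to check the definition of a flux-limited solution directly.

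\section{Assumptions and main results}\label{sec:assumptions}

Let $(\Omega,\mathbf F,P)$ be a probability space with a group $(\tau_z)_{z\in\R}$ of measure-preserving maps. The group is ergodic: an event invariant under all the $\tau_z$ has probability $0$ or $1$. All hamiltonians below are measurable functions of $(p,y,\oo)\in\R\times\R\times\Omega$. We number the assumptions on $H$ as in \cite{FFI}.

\begin{enumerate}[font={\bfseries},label={(H\arabic*)}]
\item \underline{Regularity in $p$}: $|H(p,y,\oo)-H(q,y,\oo)|\le\Lambda|p-q|$ for a constant $\Lambda$.
\item \underline{Boundedness}: $H(0,\cdot,\cdot)$ is bounded.
\item \underline{Coercivity}: $\inf_{y,\oo}H(p,y,\oo)\to+\infty$ as $|p|\to\infty$.
\item \underline{Regularity in $y$}: $|H(p,y,\oo)-H(p,z,\oo)|\le w(|y-z|(1+|p|))$ for a modulus of continuity $w$.
\item \underline{Convexity}: $H$ is convex in $p$.
\item \underline{Position of the minimum}: $H(p,y,\oo)\ge H(0,y,\oo)$.
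\item \underline{Transition zone}: one of the following holds.

\textbf{(H7-WFL)} We have $H=\zeta(y)H_L+(1-\zeta(y))H_R$, where $\zeta$ is smooth, non-increasing, equal to $1$ for $y\le-1$ and to $0$ for $y\ge1$.

\textbf{(H7-$\eps$)} The hamiltonian depends on $\eps>0$ and, for some $H_0\ge H_L,H_R$,
\[
H=\psi^\eps(-y)H_L+(1-\psi^\eps(-y))(1-\psi^\eps(y))H_0+\psi^\eps(y)H_R,
\]
where the cut-off $\psi^\eps:\R\to[0,1]$ is smooth, equal to $0$ for $y\le1/\sqrt\eps$ and to $1$ for $y\ge2/\sqrt\eps$.
\item \underline{Stationarity}: $H_\alpha(p,y+z,\oo)=H_\alpha(p,y,\tau_z\oo)$ for every $\alpha$.
\end{enumerate}
The index $\alpha$ runs over $\{L,R\}$ under (H7-WFL) and over $\{L,R,0\}$ under (H7-$\eps$). We write \textbf{(H)} for (H1)--(H8).

\begin{rem}
The assumptions of \cite{FFI} include a stronger form of (H2) and a unit range of dependence (H9), neither of which is needed here. The range $[0,1]$ of the cut-off is implicit in \cite{FFI}, where it is used through the inequality $H\le H_0$.
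\end{rem}

Each $H_\alpha$ coincides with $H$ for all $\oo$ when $y$ lies in a suitable open interval. By (H8), it is therefore continuous in $y$ and satisfies (H1)--(H3), (H5) and (H6). Conversely, at every $y$ the hamiltonian $H$ is a convex combination of the $H_\alpha$. Hence (H1)--(H3) hold uniformly in $\eps$.

\subsection{Main result}

Set $H^\eps(p,x)=H(p,x/\eps,\oo)$. Given $T>0$ and a Lipschitz function $u_0$, the rescaled problem is
\begin{equation}\label{eq:eps}
u^\eps_t+H^\eps(u^\eps_x,x)=0\quad\text{in }(0,T)\times\R,\qquad u^\eps(0,\cdot)=u_0 .
\end{equation}
By the classical theory \cite{Ishii,CL}, for each $\eps$ and $\oo$ it has a unique uniformly continuous viscosity solution. Moreover, a uniformly continuous sub-solution which is below a uniformly continuous super-solution at $t=0$ stays below it.

The limit problem is
\begin{equation}\label{eq:limit}
\left\{
\begin{aligned}
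&u_t+\oH_L(u_x)=0 &&\text{for }x<0,\\
&u_t+\oH_R(u_x)=0 &&\text{for }x>0,\\
&u_t+\max\big(\oA,\oH_L^+(u_x(t,0^-)),\oH_R^-(u_x(t,0^+))\big)=0 &&\text{for }x=0,\\
&u(0,\cdot)=u_0 .
\end{aligned}\right.
\end{equation}
Here $\oH_\alpha$ is convex, coercive and minimal at $0$, with monotone parts
\[
\oH^+_\alpha(p)=\oH_\alpha(\max(p,0)),\qquad \oH^-_\alpha(p)=\oH_\alpha(\min(p,0)).
\]
To treat all points at once, we attach to each $x\in\R$ a left medium, a right medium and a level:
\begin{equation}\label{eq:triple}
(\ell,r,A)=
\begin{cases}
(L,L,\oH_L(0))&\text{if }x<0,\\
(L,R,\oA)&\text{if }x=0,\\
(R,R,\oH_R(0))&\text{if }x>0.
\end{cases}
\end{equation}
We then put
\[
F_x(q_1,q_2)=\max\big(A,\oH^+_\ell(q_1),\oH^-_r(q_2)\big).
\]
Thus $F_x(q,q)$ equals $\oH_L(q)$ for $x<0$ and $\oH_R(q)$ for $x>0$, and the notion of solution of \cite{IM} takes the following form.

\begin{definition}[Flux-limited solutions]\label{def:solution}
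A test function is a continuous function $\varphi(t,x)$ whose restrictions to $\{x\le0\}$ and to $\{x\ge0\}$ are $C^1$. A continuous function $u$ with $u(0,\cdot)=u_0$ solves \eqref{eq:limit} if, for every test function $\varphi$, the quantity
\[
\varphi_t(t,x)+F_x\big(\varphi_x(t,x^-),\varphi_x(t,x^+)\big)
\]
is $\le0$ at the local maxima and $\ge0$ at the local minima of $u-\varphi$ in $(0,T)\times\R$.
\end{definition}

We can now state the result, which is \cite[Theorem 2.7]{FFI}.

\begin{thm}[Almost sure homogenization]\label{thm:main}
Assume \textbf{(H)} and set
\[
\mu^\star_\alpha=\esssup_{\oo\in\Omega}H_\alpha(0,0,\oo),\qquad \oA=\max_\alpha\mu^\star_\alpha .
\]
There are deterministic, convex and coercive hamiltonians $\oH_\alpha$, with $\min\oH_\alpha=\oH_\alpha(0)=\mu^\star_\alpha$, and an event $\Omega_0$ of probability one with the following property. For all $\oo\in\Omega_0$, all $T>0$ and all Lipschitz $u_0$, the solution $u^\eps$ of \eqref{eq:eps} converges locally uniformly in $[0,T]\times\R$, as $\eps\to0$, to the unique solution of \eqref{eq:limit}.
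\end{thm}

In particular $\oA=\max(\min\oH_L,\min\oH_R)$ under (H7-WFL), and $\oA=\min\oH_0$ under (H7-$\eps$). Uniqueness for \eqref{eq:limit} is known among functions of at most linear growth \cite{IM}. The proof of convergence only uses uniqueness among Lipschitz functions, for which we include a short argument.

\subsection{Organization of the paper}
Section \ref{sec:far} constructs $\oH_\alpha$ and $\Omega_0$, and contains all the probability. Section \ref{sec:junction} takes the transition zone into account. Theorem \ref{thm:main} is proved in Section \ref{sec:convergence}.

\section{Effective hamiltonians far from the origin}\label{sec:far}

Let $h:\R\to\R$ be convex, coercive and minimal at $0$, and let $\mu>h(0)$. The equation $h=\mu$ has exactly two roots $p^-<0<p^+$, and
\begin{equation}\label{eq:roots}
h<\mu\ \text{ in }(p^-,p^+),\qquad h>\mu\ \text{ outside }[p^-,p^+].
\end{equation}
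For $c>0$, the conditions $p^+>c$ and $p^+<c$ thus read $h(c)<\mu$ and $h(c)>\mu$, and similarly for $p^-$. So if the values of $h$ depend continuously, or measurably, on a parameter, then so do the roots.

Almost surely,
\begin{equation}\label{eq:upper}
H_\alpha(0,y,\oo)\le\mu^\star_\alpha\qquad\text{for all $\alpha$ and all }y\in\R,
\end{equation}
by stationarity for rational $y$ and then by continuity. This event is invariant, and we restrict $\Omega$ to it. For $\mu>\mu_\alpha^\star$, let $p^\pm_\alpha(\mu,y,\oo)$ be the roots of $H_\alpha(\cdot,y,\oo)=\mu$. They are stationary, continuous in $y$, and bounded in $(y,\oo)$ by (H3). We set
\[
\op^\pm_\alpha(\mu)=E\big[p^\pm_\alpha(\mu,0,\cdot)\big].
\]
By (H5) and (H1), the functions $\mu\mapsto\pm p_\alpha^\pm(\mu,y,\oo)$ are positive, concave, and increasing with slope at least $1/\Lambda$. The same holds for their expectations. Hence $\op^+_\alpha$ and $\op^-_\alpha$ map $(\mu_\alpha^\star,\infty)$ homeomorphically onto half-lines $(b^+_\alpha,\infty)$ and $(-\infty,b^-_\alpha)$, with $b^-_\alpha\le0\le b^+_\alpha$.

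\begin{definition}[Effective hamiltonians]
We define $\oH_\alpha$ by $\oH_\alpha=\mu^\star_\alpha$ on $[b^-_\alpha,b^+_\alpha]$ and $\oH_\alpha(\op^\pm_\alpha(\mu))=\mu$ for $\mu>\mu^\star_\alpha$.
\end{definition}

The inverse of a concave increasing function is convex and increasing. So $\oH_\alpha$ is convex, coercive and $\Lambda$-Lipschitz, and it takes its minimum $\mu_\alpha^\star$ at $0$. By construction, for $\mu>\mu^\star_\alpha$ and $q\in\R$,
\begin{equation}\label{eq:sign}
\oH^\pm_\alpha(q)-\mu\quad\text{has the same sign as}\quad\pm\big(q-\op^\pm_\alpha(\mu)\big).
\end{equation}

\begin{prop}[Averages and maxima]\label{prop:ergodic}
There is an event $\Omega_0$ of probability one such that, for all $\oo\in\Omega_0$, all $\alpha$, all $a<b$ and all rational $\mu>\mu^\star_\alpha$, we have as $\delta\to0^+$
\begin{align}
\int_a^b p^\pm_\alpha(\mu,x/\delta,\oo)\,dx&\to(b-a)\,\op^\pm_\alpha(\mu),\label{eq:average}\\
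\max_{x\in[a,b]}H_\alpha(0,x/\delta,\oo)&\to\mu^\star_\alpha .\label{eq:max}
\end{align}
\end{prop}

\begin{proof}
Let $f(y,\oo)$ be bounded, measurable, stationary and continuous in $y$. Birkhoff's theorem states that almost surely $s^{-1}\int_0^sf(y,\oo)\,dy\to E[f(0,\cdot)]$ as $s\to\pm\infty$. On this event,
\[
\int_a^bf(x/\delta,\oo)\,dx\to(b-a)E[f(0,\cdot)]\qquad\text{for all }a<b.
\]
Let $\Omega_0$ be the intersection of these events for the countably many functions $p^\pm_\alpha(\mu,\cdot,\cdot)$ and $\max(H_\alpha(0,\cdot,\cdot)-\nu,0)$, with $\nu<\mu_\alpha^\star<\mu$ and $\nu,\mu$ rational. The first family gives \eqref{eq:average}. The functions of the second family have positive mean, so the maximum in \eqref{eq:max} exceeds $\nu$ for small $\delta$. Together with \eqref{eq:upper}, this gives \eqref{eq:max}.
\end{proof}

\section{Flux limiter and slopes at the junction point}\label{sec:junction}

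From now on $\oo\in\Omega_0$ is fixed. Let $\ox\in\R$, let $(\ell,r,A)$ be attached to $\ox$ by \eqref{eq:triple}, and note that $A\ge\mu^\star_\ell,\mu^\star_r$. Let $I=[\ox-\rho,\ox+\rho]$, where $\rho>0$, and $\rho<|\ox|$ if $\ox\ne0$.

For functions $g^\eps\in C(I)$, defined for small $\eps$, we write
\[
g^\eps\rightharpoonup(g_1,g_2)
\]
if they are uniformly bounded and if their mean over any interval $[a,b]\subset I$ tends to $g_1$ when $b<\ox$, and to $g_2$ when $a>\ox$.

\begin{prop}[Critical level and mean slopes]\label{prop:junction}\leavevmode
\begin{enumerate}[label=(\roman*)]
\item $\max_IH^\eps(0,\cdot)\to A$ as $\eps\to0$.
\item If $\mu>A$ is rational, then the roots $p^\pm_\eps(x)$ of $H^\eps(\cdot,x)=\mu$ are defined on $I$ for small $\eps$, and $p^\pm_\eps\rightharpoonup\big(\op^\pm_\ell(\mu),\op^\pm_r(\mu)\big)$.
\end{enumerate}
\end{prop}

\begin{proof}
On a compact subset of $(0,\infty)$ we have $H^\eps(p,x)=H_R(p,x/\eps,\oo)$ for small $\eps$, and likewise on $(-\infty,0)$ with $H_L$. So (i) follows from \eqref{eq:max} when $\ox\neq0$.

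Let $\ox=0$. Since $H$ is a convex combination of the $H_\alpha$, \eqref{eq:upper} gives $H^\eps(0,\cdot)\le\oA$. For the lower bound under (H7-WFL), apply \eqref{eq:max} on $[-\rho,-\rho/2]$ and on $[\rho/2,\rho]$. Under (H7-$\eps$) we have $\oA=\mu_0^\star$ and
\[
H^\eps(0,\sqrt\eps\,z)=H_0(0,z/\sqrt\eps,\oo)\qquad\text{for }|z|\le1,
\]
so we apply \eqref{eq:max} on $[-1,1]$ with $\delta=\sqrt\eps$. This proves (i).

By (i), the roots exist on $I$ for small $\eps$. They are continuous, and uniformly bounded by (H3). On an interval $[a,b]\subset I\setminus\{\ox\}$, they coincide for small $\eps$ with $p^\pm_\ell(\mu,x/\eps,\oo)$ if $b<\ox$, and with $p^\pm_r(\mu,x/\eps,\oo)$ if $a>\ox$. So (ii) follows from \eqref{eq:average}.
\end{proof}

\section{Convergence of the rescaled problem}\label{sec:convergence}

\subsection{Compactness and perturbed test functions}

\begin{lem}[Lipschitz bound]\label{lem:lip}
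The functions $u^\eps$ are $K$-Lipschitz, with $K$ independent of $\eps$.
\end{lem}

\begin{proof}
By (H1) and (H2), $u_0-Ct$ is a sub-solution and $u_0+Ct$ is a super-solution of \eqref{eq:eps}, for some $C$ independent of $\eps$. Hence $|u^\eps(h,\cdot)-u_0|\le Ch$. Comparing $u^\eps(\cdot+h,\cdot)$ with $u^\eps\pm Ch$ gives $|u^\eps_t|\le C$. Then $H^\eps(u^\eps_x,x)\le C$ in the viscosity sense, and (H3) bounds $u^\eps_x$.
\end{proof}

By the Arzel\`a-Ascoli theorem, every sequence $\eps\to0$ has a subsequence along which $u^\eps$ converges locally uniformly in $[0,T]\times\R$. We fix such a subsequence and call $u$ its limit. It is Lipschitz and $u(0,\cdot)=u_0$. Given a test function $\varphi$ and a point $(\ot,\ox)\in(0,T)\times\R$, we use the notation of Section \ref{sec:junction} and set
\[
\lambda=-\varphi_t(\ot,\ox),\qquad q_1=\varphi_x(\ot,\ox^-),\qquad q_2=\varphi_x(\ot,\ox^+).
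\]

\begin{lem}[Perturbed test functions]\label{lem:test}
Let $g^\eps\rightharpoonup(g_1,g_2)$ and $\mu\in\R$.
\begin{enumerate}[label=(\roman*)]
\item Suppose that $u-\varphi$ has a local maximum at $(\ot,\ox)$. If $g_1<q_1$, $g_2>q_2$ and $H^\eps(g^\eps(x),x)\ge\mu$ on $I$, then $\lambda\ge\mu$.
\item Suppose that $u-\varphi$ has a local minimum at $(\ot,\ox)$. If $g_1>q_1$, $g_2<q_2$ and $H^\eps(g^\eps(x),x)\le\mu$ on $I$, then $\lambda\le\mu$.
\end{enumerate}
\end{lem}

\begin{proof}
We prove (i). Let $W(x)=g_1(x-\ox)$ for $x\le\ox$ and $W(x)=g_2(x-\ox)$ for $x\ge\ox$. Since the $g^\eps$ are uniformly bounded, their primitives $\int_{\ox}^xg^\eps$ converge to $W$ uniformly on $I$. So the $C^1$ functions
\[
\Phi^\eps(t,x)=\varphi(t,\ox)+(t-\ot)^2+\int_{\ox}^xg^\eps(z)\,dz
\]
converge uniformly to $\Phi(t,x)=\varphi(t,\ox)+(t-\ot)^2+W(x)$.

As $g_1<q_1$ and $g_2>q_2$, we have $\varphi(t,x)-\varphi(t,\ox)<W(x)$ for $(t,x)$ near $(\ot,\ox)$ with $x\ne\ox$. Thus $u-\Phi$ has a strict local maximum at $(\ot,\ox)$, and $u^\eps-\Phi^\eps$ has local maxima at points $(t_\eps,x_\eps)\to(\ot,\ox)$. At these points \eqref{eq:eps} gives
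\[
0\ge\varphi_t(t_\eps,\ox)+2(t_\eps-\ot)+H^\eps(g^\eps(x_\eps),x_\eps)\ge-\lambda+\mu+o(1).
\]
For (ii), replace $(t-\ot)^2$ by $-(t-\ot)^2$ and reverse the inequalities.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

\begin{proof}
We show that $u$ solves \eqref{eq:limit}. With $F=F_{\ox}(q_1,q_2)$, we must prove that $\lambda\le F$ if $u-\varphi$ has a local minimum at $(\ot,\ox)$, and that $\lambda\ge F$ if it has a local maximum there. Let $\chi^\eps:\R\to[0,1]$ be continuous, equal to $0$ for $x\le\ox$ and to $1$ for $x\ge\ox+\eps$.

\medskip
\noindent\textbf{Step 1: the super-solution inequality.} Consider a local minimum, and let $\mu>F$ be rational. Then $\mu>A$, and Proposition \ref{prop:junction}(ii) gives
\[
g^\eps:=(1-\chi^\eps)p^+_\eps+\chi^\eps p^-_\eps\rightharpoonup\big(\op^+_\ell(\mu),\op^-_r(\mu)\big).
\]
By \eqref{eq:sign}, $\op^+_\ell(\mu)>q_1$ and $\op^-_r(\mu)<q_2$. Since $g^\eps$ lies between the two roots, $H^\eps(g^\eps(x),x)\le\mu$. Lemma \ref{lem:test}(ii) yields $\lambda\le\mu$. Letting $\mu$ decrease to $F$, we get $\lambda\le F$.

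\medskip
\noindent\textbf{Step 2: at a local maximum, $\lambda\ge A$.} The Lipschitz function $u^\eps$ satisfies its equation almost everywhere, so (H6) gives $u^\eps_t\le-H^\eps(0,x)$ almost everywhere. Hence, for $s<\ot$,
\[
u^\eps(\ot,x)-u^\eps(s,x)\le-(\ot-s)H^\eps(0,x)
\]
for almost every $x$, and by continuity for every $x$. We take for $x$ a maximum point of $H^\eps(0,\cdot)$ in $I$ and obtain
\[
u^\eps(\ot,\ox)-u^\eps(s,\ox)\le2K\rho-(\ot-s)\max_IH^\eps(0,\cdot).
\]
Let $\eps\to0$, using Proposition \ref{prop:junction}(i), and then $\rho\to0$. For $s<\ot$ close to $\ot$, this gives
\[
\varphi(\ot,\ox)-\varphi(s,\ox)\le u(\ot,\ox)-u(s,\ox)\le-A(\ot-s),
\]
and so $\lambda\ge A$.

\medskip
\noindent\textbf{Step 3: the sub-solution inequality.} Consider a local maximum, and suppose that $\lambda<\mu<F$ for some rational $\mu$. By Step 2 we have $\mu>A$. So Proposition \ref{prop:junction}(ii) applies, and $\oH^+_\ell(q_1)>\mu$ or $\oH^-_r(q_2)>\mu$. In the first case $\op^+_\ell(\mu)<q_1$ by \eqref{eq:sign}, and we take
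\[
g^\eps:=p^+_\eps+|q_2|\chi^\eps\rightharpoonup\big(\op^+_\ell(\mu),\ \op^+_r(\mu)+|q_2|\big).
\]
In the second case $\op^-_r(\mu)>q_2$, and we take
\[
g^\eps:=p^-_\eps-|q_1|(1-\chi^\eps)\rightharpoonup\big(\op^-_\ell(\mu)-|q_1|,\ \op^-_r(\mu)\big).
\]
In both cases the limit $(g_1,g_2)$ satisfies $g_1<q_1$ and $g_2>q_2$, because $\op^-_\ell(\mu)<0<\op^+_r(\mu)$. Also $g^\eps\ge p^+_\eps$ or $g^\eps\le p^-_\eps$, so $H^\eps(g^\eps(x),x)\ge\mu$ by \eqref{eq:roots}. Lemma \ref{lem:test}(i) yields $\lambda\ge\mu$, a contradiction. Hence $\lambda\ge F$.

\medskip
Every subsequential limit of $u^\eps$ is therefore a Lipschitz solution of \eqref{eq:limit}. There is only one such solution, by \cite{IM} or by Proposition \ref{prop:unique} below, so the whole family converges to it.
\end{proof}

\begin{rem}[Other transition zones]
The precise form of the zone was used only in Proposition \ref{prop:junction}(i). In (H7-$\eps$), one can thus replace $1/\sqrt\eps$ by any $R_\eps\to\infty$ with $\eps R_\eps\to0$, taking $\delta=1/R_\eps$ in that proof.

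One can also take any $H$ independent of $\eps$ which satisfies (H1)--(H6) and equals stationary hamiltonians $H_L$ and $H_R$ to the left and to the right of a fixed bounded interval. Proposition \ref{prop:junction}(i) then holds at $\ox=0$ with $A=\sup_yH(0,y,\oo)$, which is at least $\max(\mu^\star_L,\mu^\star_R)$ by \eqref{eq:max}. So $u^\eps$ still converges almost surely, with this flux limiter. It is observed in \cite[Section 4.3.3]{FFI} that this quantity can be random, and the convergence is left open there.
\end{rem}

\subsection{Uniqueness for the limit problem}

The following statement is a special case of the comparison principle of \cite{IM}, and we prove it only for completeness. The idea of regularizing a sub-solution first along the interface is taken from \cite{BBC}.

\begin{prop}[Uniqueness]\label{prop:unique}
Problem \eqref{eq:limit} has at most one Lipschitz solution.
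\end{prop}

\begin{proof}
Let $u$ and $v$ be $K$-Lipschitz solutions. It suffices to prove $u\le v$. We have $u_t+\oH_R(u_x)\le0$ almost everywhere in $\{x>0\}$, and likewise with $\oH_L$ in $\{x<0\}$. Test functions of the form $\theta(t)+K|x|$ show that $\frac{d}{dt}u(t,0)\le-\oA$ for almost every $t$.

Let $\kappa\in C_c^\infty(0,1)$ be non-negative with integral one. For $0<S<T$ and small $\eta>0$, define on $[0,S]\times\R$
\[
U(t,x)=\int u(t+\eta s,x)\kappa(s)\,ds,\qquad U^\pm(t,x)=\int U(t,x\pm\eta^2z)\kappa(z)\,dz .
\]
The functions $U^\pm$ and $U(\cdot,0)$ are smooth. We have $U_t(t,0)+\oA\le0$ and, by Jensen's inequality,
\[
U^+_t+\oH_R(U^+_x)\le0\ \text{ for }x\ge0,\qquad U^-_t+\oH_L(U^-_x)\le0\ \text{ for }x\le0 .
\]
Below, $C$ denotes constants independent of $\eta$. The functions $U$ and $U^\pm$ are within $C\eta$ of $u$. Since $U_t$ is $(C/\eta)$-Lipschitz in $x$, we also have $|U^\pm_t-U_t|\le C\eta$. For $0\le t<S$ and $\pm x\ge0$, set
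\[
\varphi(t,x)=U^\pm(t,x)-U^\pm(t,0)+U(t,0)-\eta\sqrt{1+x^2}-\frac{\sqrt\eta}{S-t}.
\]
This is a test function. As $\oH_\alpha$ is Lipschitz and $\oH^\pm_\alpha\le\oH_\alpha$, it satisfies, for small $\eta$ and at every point,
\[
\varphi_t+F_x\big(\varphi_x(t,x^-),\varphi_x(t,x^+)\big)\le C\eta-\sqrt\eta/S^2<0 .
\]
So $v-\varphi$ has no local minimum in $(0,S)\times\R$. But $v-u$ is bounded, so $v-\varphi\to+\infty$ as $|x|\to\infty$ or $t\to S$. Its minimum is therefore attained at $t=0$, which gives $v-\varphi\ge-C\eta$. Letting $\eta\to0$ and then $S\to T$, we obtain $u\le v$.
\end{proof}

\end{document}
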